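\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage{enumitem}
\usepackage[UKenglish]{babel}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}

\newcommand\pd{\bar{\delta}^0}
\tikzset{->-/.style={decoration={markings, mark=at position 0.6 with {\arrow{latex}}},postaction={decorate}}}

\title{A short proof of Stein's conjecture for antipaths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An antipath is a path whose edges alternate in direction.
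Gao and Lo recently showed that an oriented graph in which all non-zero in-degrees and out-degrees are at least~$k$ has an antipath with $2k-1$ edges, as conjectured by Stein.
We give a short, self-contained proof of their theorem.
\end{abstract}

\section{Introduction}

The study of degree conditions that force long paths and cycles goes back to Dirac~\cite{D1952}.
We consider this question for \emph{oriented graphs}, that is, orientations of finite simple graphs.
Here the role of the minimum degree is played by the \emph{minimum semidegree}~$\delta^0(G)$, the smallest in-degree or out-degree that occurs in~$G$.
Jackson~\cite{J1981} showed that an oriented graph~$G$ always has a directed path of length~$2\delta^0(G)$, where \emph{length} means the number of edges.
Stein conjectured that, at the cost of one edge, the directions along the path can be prescribed arbitrarily.

\begin{conjecture}[Stein~\cite{S2020}]\label{conj:Stein}
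Let $k \in \mathbb{N}$.
If $G$ is an oriented graph and $\delta^0(G) \ge k$, then each orientation of the path of length~$2k-1$ appears in~$G$.
\end{conjecture}

Chen, Hou, and Zhou~\cite{CHZ-blocks} verified this for paths that change direction once.
At the other extreme are the \emph{antipaths}, which change direction at every internal vertex.
For these, it is natural to disregard degrees equal to zero.
The \emph{minimum pseudo-semidegree}~$\pd(G)$ is the smallest positive in-degree or out-degree that occurs in~$G$, and is~$0$ if $G$ has no edges.
Stein~\cite{S2024} conjectured that the weaker hypothesis $\pd(G) \ge k$ already forces an antipath of length~$2k-1$.

Klimo\v{s}ov\'a and Stein~\cite{KS2023} found such an antipath when $\pd(G)$ is at least about~$3k/2$.
This was lowered to about~$4k/3$ by Chen, Hou, and Zhou~\cite{CHZ2025}, to about~$5k/4$ by Skokan and Tyomkyn~\cite{ST2025}, and to $k+O(\sqrt{k})$ by Grzesik and Skrzypczyk~\cite{GS2025}.
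An approximate result for dense oriented graphs is due to Stein and Z\'arate-Guer\'en~\cite{SZ2024}.
Finally, Gao and Lo~\cite{GL2026} obtained the exact bound.

\begin{theorem}[Gao and Lo~\cite{GL2026}]\label{thm:main}
Let $k \in \mathbb{N}$.
If $G$ is an oriented graph and $\pd(G) \ge k$, then $G$ has an antipath of length~$2k-1$.
\end{theorem}

It is well known that the length cannot be increased.
In the blow-up of a directed triangle with classes of size~$k$, an antipath meets at most two classes and so has at most $2k$ vertices.

In this paper, we give a much shorter proof of Theorem~\ref{thm:main}.
It consists of a Dirac-type pigeonhole argument, a rerouting claim and a degree count.
The only result that we use without proof is Euler's theorem: a connected multigraph with exactly two vertices of odd degree has a trail between them that uses every edge exactly once.

\subsection{Notation}

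Let $[q]=\{1,\dots,q\}$ and $[0,q]=\{0\}\cup[q]$.
In an oriented graph~$G$, we write $u \to v$ when there is an edge from~$u$ to~$v$.
As usual, $N^+(v)=\{u \colon v \to u\}$, $N^-(v)=\{u \colon u \to v\}$ and $d^+(v)=|N^+(v)|$.
For disjoint vertex sets $U$ and~$W$, the number of edges that start in~$U$ and end in~$W$ is $e(U,W)$.
Reversing every edge of~$G$ preserves antipaths and does not change~$\pd(G)$.

Let $Q$ be an antipath of positive length.
Each of its vertices is either a \emph{source} of~$Q$ (no edge of~$Q$ enters it) or a \emph{sink} of~$Q$ (no edge of~$Q$ leaves it).
Let $v$ be an endvertex of~$Q$.
An \emph{extension of~$Q$ at~$v$} is a vertex of $N^+(v)\setminus V(Q)$ if $v$ is a source of~$Q$, and a vertex of $N^-(v)\setminus V(Q)$ if $v$ is a sink of~$Q$.
Attaching an extension to~$v$ gives a longer antipath.

\subsection{Proof sketch of Theorem~\ref{thm:main}}

Suppose that $G$ is a counterexample.
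We begin as in~\cite{GS2025,GL2026}: the maximum length of an antipath is odd, say $2\ell+1$, and some antipath~$Q$ of length~$2\ell$ has two extensions $x,x'$ at the same endvertex.
It remains to find a vertex whose in-degree or out-degree is positive but at most~$\ell+1$.

All out-neighbours of $x$ and~$x'$ lie on~$Q$, provided that the directions are suitably chosen.
Split $Q$, apart from its first vertex, into $\ell$ consecutive pairs.
We would be done if each pair received at most two edges from $\{x,x'\}$, but some pairs may receive three.
Surplus edges of this kind cause the error term in~\cite{GS2025}.
Gao and Lo cancel them by constructing a longest antipath in which both endvertices can be replaced independently, and this construction is the hardest part of~\cite{GL2026}.

We work at one end only.
A pair that receives three edges contains a vertex that becomes an endvertex after a rotation in the sense of P\'osa~\cite{P1976}, whichever of $x$ and~$x'$ is used.
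Let $Z$ consist of $x$, $x'$ and all vertices with this rotation property.
We count the edges leaving~$Z$, pairing up the vertices of~$Q$ for each $z \in Z$ in the order in which the antipath starting at~$z$ meets them.
The surplus for the whole of~$Z$ turns out to be at most $|Z|-2$.
This is less than one per vertex, so some vertex of~$Z$ has out-degree at most~$\ell+1$.
(Sums of out-degrees over rotated endvertices are also used, in a different way, by Skokan and Tyomkyn~\cite{ST2025}.)

\section{Auxiliary lemmas and proof of Theorem~\ref{thm:main}}\label{sec:lemmas}

Our first lemma is essentially known.
It combines the parity lemma of Klimo\v{s}ov\'a and Stein~\cite{KS2023} with a lemma of Grzesik and Skrzypczyk~\cite[Lemma~10]{GS2025}.
The argument is the one Gao and Lo give for the latter~\cite[Lemma~3.1]{GL2026}, stated so that it yields both.

\begin{lemma}\label{lem:extend}
Let $k,\ell \in \mathbb{N}$ with $\ell<k$, and let $G$ be an oriented graph with $\pd(G) \ge k$.
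If $G$ has an antipath of length~$2\ell$, then it has an antipath of length~$2\ell$ with at least $k-\ell$ extensions at one endvertex.
\end{lemma}

\begin{proof}
Let $P=v_0v_1\dots v_{2\ell}$ be an antipath.
After reversing all edges of~$G$ if necessary, its sources are the vertices of even index.
We may assume that $P$ has fewer than $k-\ell$ extensions at each endvertex, so both $v_0$ and~$v_{2\ell}$ have at least $\ell+1$ out-neighbours on~$P$.
By the pigeonhole principle, some $p \in [0,2\ell-1]$ satisfies $v_0 \to v_{p+1}$ and $v_{2\ell} \to v_p$.
Reading $P$ backwards replaces $p$ by $2\ell-1-p$, so we may assume that $p$ is even.
Then
\begin{align*}
	v_p v_{p-1} \dots v_0 \, v_{p+1} \dots v_{2\ell}
	\qquad \text{and} \qquad
	v_p \, v_{2\ell} \dots v_{p+1} \, v_0 \dots v_{p-1}
\end{align*}
are antipaths with vertex set~$V(P)$.
(For $p=0$, they are $P$ and $v_0v_{2\ell}\dots v_1$.)
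The endvertex~$v_p$ is a source of the first and a sink of the second.
In particular, $N^+(v_p)$ and $N^-(v_p)$ are non-empty and so have size at least~$k$.
They are disjoint, so their union has at least $2k-2\ell$ vertices outside~$P$.
Hence one of the two antipaths has at least $k-\ell$ extensions at~$v_p$.
\end{proof}

The second lemma is the new ingredient, and is proved in Section~\ref{sec:fork}.

\begin{lemma}\label{lem:fork}
Let $\ell \in \mathbb{N}$ and let $G$ be an oriented graph with no antipath of length~$2\ell+2$.
If some antipath of length~$2\ell$ has two extensions at the same endvertex, then $\pd(G) \le \ell+1$.
\end{lemma}

The theorem follows quickly from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any edge will do for $k=1$, so let $k \ge 2$.
Write $m$ for the maximum length of an antipath in~$G$.
Two edges leaving a common vertex show that $m \ge 2$.
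Suppose that $m \le 2k-2$ and set $\ell=\lfloor m/2 \rfloor$, so $1 \le \ell<k$.
Lemma~\ref{lem:extend} gives an antipath of length~$2\ell$ with at least $k-\ell \ge 1$ extensions at one endvertex.
Hence $m=2\ell+1$, and $m \le 2k-2$ now implies that $k-\ell \ge 2$.
So Lemma~\ref{lem:fork} applies and gives $\pd(G) \le \ell+1<k$, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lem:fork}}\label{sec:fork}

The main step is Claim~\ref{clm:three} below.
It generalises~\cite[Lemma~2.3(j)]{GL2026}, which is proved there by listing antipaths.
We use an Euler trail instead, and this treats all relative positions of the vertices involved at once.

\begin{proof}[Proof of Lemma~\ref{lem:fork}]
After reversing all edges of~$G$ if necessary, we have an antipath
\begin{align*}
	Q=b_0a_1b_1a_2b_2\dots a_\ell b_\ell
\end{align*}
with sources $a_1,\dots,a_\ell$, and a set $X=\{x,x'\}$ of two in-neighbours of~$b_0$ outside~$Q$.
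Let
\begin{align*}
	J=\{i \in [\ell] \colon X \subseteq N^-(b_i)\}
	\qquad \text{and} \qquad
	Z=X \cup \{a_i \colon i \in J\}.
\end{align*}
We first check that
\begin{align}
	N^+(z) \subseteq V(Q) \quad \text{for all $z \in Z$.} \label{eqn:inside}
\end{align}
For $z \in X$, this holds because the antipath $zQ$ has length $2\ell+1$ and so has no extension.
For $z=a_i$ with $i \in J$, the antipath $a_ib_{i-1}\dots b_0\,x\,b_i\dots b_\ell$ shows in the same way that $N^+(z) \subseteq V(Q) \cup \{x\}$.
Likewise $N^+(z) \subseteq V(Q) \cup \{x'\}$, and \eqref{eqn:inside} follows.

For $z \in Z$ and $j \in [\ell]$, we pair $a_j$ with the vertex
\begin{align*}
	b(z,j)=
	\begin{cases}
		b_{j-1} & \text{if $z=a_i$ for some $i>j$,}\\
		b_j & \text{otherwise,}
	\end{cases}
\end{align*}
and we set
\begin{align*}
	A_j=\{z \in Z \colon z \to a_j\}
	\qquad \text{and} \qquad
	B_j=\{z \in Z \colon z \to b(z,j)\}.
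\end{align*}
For fixed~$z$, the $\ell$ pairs $\{a_j,b(z,j)\}$ are disjoint, so they cover all but one vertex of~$Q$.
Together with~\eqref{eqn:inside}, this gives
\begin{align}
	\sum_{z \in Z} d^+(z) \le |Z|+\sum_{j \in [\ell]} \bigl(|A_j|+|B_j|\bigr). \label{eqn:sum}
\end{align}

\begin{claim}\label{clm:three}
If $j \in [\ell]$ and $z \in B_j$, then $|A_j \setminus \{z\}| \le 1$.
\end{claim}

\begin{proofclaim}
Suppose that $u,w \in A_j \setminus \{z\}$ are distinct, and let $T=\{u,w,z\}$.
Note that $u,w \ne a_j$, whereas $z=a_j$ is allowed.
We will find an antipath with vertex set $V(Q) \cup X$ in which $a_j$ is a sink (see Figure~\ref{fig:three} for an example).
Let $b=b(z,j)$ and let $b'$ be the other vertex of $\{b_{j-1},b_j\}$.
We have $b' \ne b_\ell$, since $b(z,\ell)=b_\ell$.

Ignore directions for the moment, and identify $x$ and~$x'$ to a single vertex~$x^*$.
Form a multigraph~$H$ from the path $x^*Q$ in two steps:
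\begin{enumerate}[label={\rm (\roman*)},noitemsep]
	\item \label{step:1} delete the two edges at~$a_j$, and then add the edges $ua_j$, $wa_j$ and $zb$;
	\item \label{step:2} for each $i$ with $a_i \in T$, replace the edge $a_ib_i$ by $x^*b_i$.
\end{enumerate}
(If $z=a_j$, then $zb=a_jb_j$, so this edge is present when \ref{step:2} is performed.)
Step~\ref{step:1} lowers the degree of~$b'$ by one and contributes one extra unit of degree at each of $u$, $w$ and~$z$.
After step~\ref{step:2}, all three extra units are at~$x^*$.
So in~$H$, the vertex $x^*$ has degree~$4$, the vertices $b'$ and~$b_\ell$ have degree~$1$, and all other vertices have degree~$2$.

Next we show that $H$ is connected.
Delete from~$Q$ the vertex~$a_j$ and the edges $a_ib_i$ with $a_i \in T$, and call the remaining subpaths \emph{segments}.
Each segment is contained in~$H$, and only its last vertex can belong to~$T$.
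Let $S$ be the segment starting at~$b_j$.
Every other segment starts at~$b_0$ or at some $b_i$ with $a_i \in T$, and so is joined to~$x^*$.
At least one of $u$ and~$w$ is not in~$S$, so $a_j$ is in the component of~$x^*$ as well.
It remains to find an edge of~$H$ with exactly one end in~$S$.
If $S$ contains a vertex of~$T$, then this vertex comes after~$a_j$ on~$Q$, so step~\ref{step:1} joins it to $a_j$ or to~$b_{j-1}$.
Otherwise, $S=b_j\dots b_\ell$ and $z \notin V(S)$.
Then $b=b_j$, and this vertex is joined to~$z$ (or to~$x^*$, if $z=a_j$).
Thus $H$ is connected.

By Euler's theorem, $H$ has a trail from $b'$ to~$b_\ell$ using all its edges.
This trail visits $x^*$ twice and every other vertex once.
We wish to assign one of the two visits to~$x$ and the other to~$x'$.
The edge $x^*b_0$ and the edges created in step~\ref{step:2} can be taken to start at either of $x$ and~$x'$, because $a_i \in T$ implies $i \in J$.
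Any other edge at~$x^*$ was added in step~\ref{step:1}.
As $u$, $w$ and~$z$ are distinct vertices of~$G$, at most one such edge requires~$x$ and at most one requires~$x'$.
So the only possible obstacle is that two such edges are used at the same visit.
In that case, reverse the part of the trail between the two visits.
If the visits used the edges $e_1,e_2$ and $e_3,e_4$, in this order, then they now use $e_1,e_3$ and $e_2,e_4$, so the obstacle disappears.

We obtain a path in~$G$ with vertex set $V(Q) \cup X$, each of whose edges is directed from $X \cup \{a_i \colon i \ne j\}$ to $\{a_j,b_0,\dots,b_\ell\}$.
This is an antipath of length~$2\ell+2$, a contradiction.
\end{proofclaim}

\begin{figure}[t]
	\centering
	\begin{tikzpicture}[scale=0.8]
		\foreach \x/\y in {0/b_0,2/a_p,3/b_p,5/b_{j-1},6/a_j,7/b_j,9/a_q,10/b_q,12/a_r,13/b_r,15/b_\ell}
		{
			\filldraw[black] (\x,0) circle (3pt);
			\node at (\x,-0.5) {$\y$};
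		}
		\foreach \x/\y in {1.5/x,11.5/x'}
		{
			\filldraw[black] (\x,2) circle (3pt);
			\node at (\x,2.45) {$\y$};
		}
		\foreach \x/\y in {2/3,6/5,6/7,9/10,12/13}
		{ \draw[->-,thin] (\x,0)--(\y,0); }
		\begin{scope}[line width=1.5pt]
			\foreach \x/\y in {0/2,3/5,7/9,10/12,13/15}
			{ \draw (\x,0)--(\y,0); }
			\draw[->-] (1.5,2)--(0,0);
			\draw[->-] (1.5,2)--(3,0);
			\draw[->-] (11.5,2)--(10,0);
			\draw[->-] (11.5,2)--(13,0);
			\draw[->-] (2,0) to[bend left=40] (7,0);
			\draw[->-] (9,0) to[bend right=35] (6,0);
			\draw[->-] (12,0) to[bend right=50] (6,0);
		\end{scope}
	\end{tikzpicture}
	\caption{an antipath (in bold) given by the proof of Claim~\ref{clm:three} when $z=a_p$, $u=a_q$, $w=a_r$ and $p<j<q<r$.}
	\label{fig:three}
\end{figure}

Now suppose for a contradiction that $\pd(G) \ge \ell+2$.
Every $z \in Z$ has an out-neighbour, so $d^+(z) \ge \ell+2$.

We first show that $|Z| \ge 4$, using an observation from~\cite[Claim~12]{GS2025}.
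If both vertices of~$X$ send an edge to~$a_j$, then neither sends an edge to~$b_j$.
Indeed, if $x' \to b_j$, say, then $b_{j-1}\dots b_0\,x\,a_j\,x'\,b_j\dots b_\ell$ is an antipath of length~$2\ell+2$.
Hence $e(X,\{a_j,b_j\}) \le 3$ for all $j \in [\ell]$, and equality is possible only for $j \in J$.
By~\eqref{eqn:inside},
\begin{align*}
	2(\ell+2) \le d^+(x)+d^+(x') \le 2+2\ell+|J|,
\end{align*}
so $|Z|=|J|+2 \ge 4$.

Consider any $j \in [\ell]$.
If $|A_j| \ge 3$, then $B_j=\emptyset$ by Claim~\ref{clm:three}, so $|A_j|+|B_j| \le |Z|$.
If $|A_j|=2$, then $B_j \subseteq A_j$ by Claim~\ref{clm:three}, so $|A_j|+|B_j| \le 4 \le |Z|$.
If $|A_j| \le 1$, then $|A_j|+|B_j| \le |Z|+1$, and equality requires $X \subseteq B_j$, that is, $j \in J$.
Therefore \eqref{eqn:sum} yields
\begin{align*}
	(\ell+2)|Z| \le \sum_{z \in Z} d^+(z) \le |Z|+\ell|Z|+|J|=(\ell+2)|Z|-2.
\end{align*}
This contradiction proves the lemma.
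\end{proof}

\section{Concluding remarks}

The absence of directed $2$-cycles was used only once, in the proof of Lemma~\ref{lem:extend}, to see that $v_p$ has at least $2k$ distinct neighbours.
So Lemma~\ref{lem:fork} holds for all loopless digraphs.
Moreover, Theorem~\ref{thm:main} holds for every loopless digraph~$G$ with $\pd(G) \ge k$ in which $|N^+(v) \cup N^-(v)| \ge 2k$ whenever $N^+(v)$ and $N^-(v)$ are both non-empty.
For $k \ge 2$, the complete digraph on $2k-1$ vertices shows that some condition of this kind is needed.

Our rerouting relies on the fact that any path whose edges all go from one set to another, disjoint set is an antipath, in whatever order its segments are traversed.
Other orientations have no such description, so the general case of Conjecture~\ref{conj:Stein} seems to require further ideas.

\end{document}
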